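# Counting structural breaks in Gaussian time series under arbitrary dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multiple structural breaks in the autocovariance function of a multivariate Gaussian time series whose stationary regimes are unrestricted. The regimes need not be mixing or ergodic, and they need not have a spectral density. For a bounded number of breaks of fixed size, we prove that their number can be estimated uniformly consistently from $T$ observations if and only if the minimal segment length $\Delta_T$ satisfies $\log\Delta_T/\sqrt{\log T}\to\infty$. The threshold is attained by an explicit procedure, which also locates the breaks and identifies the components involved. Its probability of any false detection is controlled for every sample size, dimension and covariance structure. Under short memory the same procedure needs segments of length only $O(\log T)$, and for univariate series and changes of rank one it attains the exact boundary for locating a small break. The main tools are a two-sided inequality of Hardy type and two self-normalized inequalities valid for all stationary Gaussian sequences.

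## 1 Introduction

Piecewise stationarity is a standard model for a time series whose dependence structure changes. Preuß, Puchstein and Dette (2015) organized its analysis around four problems: (1) deciding whether the autocovariance function has breaks, (2) counting them, (3) locating them, and (4) attributing them to components. They solved these problems asymptotically for Gaussian linear processes with short memory and segments of length proportional to the sample size $T$.

The literature on these problems is large [see Davis et al. (2006), Aue et al. (2009) or Cho and Fryzlewicz (2015) among many others]. Recent work provides optimal localization rates [Mosaferi et al. (2025), Luo et al. (2026)] and allows locally stationary regimes [Casini and Perron (2024), Ng et al. (2026)]. Long memory of a prescribed form is treated by Lavielle and Ludeña (2000) and Sen et al. (2013). Hore and Ramdas (2026) give finite sample lower confidence bounds for the number of breaks and leave dependent data as an open direction. All these results restrict the dependence, and for a good reason: persistence and structural change are easily confused [Diebold and Inoue (2001), Mikosch and Stărică (2004)].

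Much less is known without such restrictions. For general ergodic regimes, Khaleghi and Ryabko (2016) locate breaks with error $o(T)$ if their number is given and the segments have length of order $T$. In that class it is impossible to estimate the number itself [see Ryabko (2019)]. For Gaussian regression errors with arbitrary autocorrelation, Pötscher and Preinerstorfer (2018) study when tests about the mean admit valid critical values. To our knowledge it has not been known whether breaks in the autocovariance function of a Gaussian series can be counted without a condition on the dependence.

In this paper we show that they can, and we determine how long the segments have to be. The necessary and sufficient condition on the minimal segment length is

$$\frac{\log \Delta_T}{\sqrt{\log T}}\longrightarrow\infty . \tag{1.1}$$

Segments of length $T^{\epsilon}$ therefore suffice for every $\epsilon>0$, while no power of $\log T$ does.

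No law of large numbers is available in this generality, and sample autocovariances need not be consistent. A stationary Gaussian process can imitate a break at any single time scale. We show that an imitation at $L$ dyadic scales around one point has probability at most $\exp(-cL^2)$, whatever the spectral measure. Since there are $T$ candidate points, this leads to (1.1).

Section 2 describes the model. Section 3 gives the tail inequalities and a test with finite sample level, and Section 4 contains the main result. Section 5 shows that the procedure adapts to short memory. Section 6 shows that Gaussianity cannot simply be replaced by linearity. The proofs are in Sections 7 and 8.

We emphasize that the results are theoretical. The constant in Theorem 3.1 is far too large for practical use, and no simulations are reported.

## 2 Piecewise stationary processes

Except in Section 6, $X_1,\dots,X_T$ are centered, jointly Gaussian vectors in $\mathbb R^d$, and $T\ge2$. Intervals are sets of consecutive integers. For $S\subset\{1,\dots,d\}$, let $X_S$ be the series of the components in $S$. We call $X_S$ *stationary on an interval* $I$ if $\mathbb E X_{t,S}X_{t',S}^\top$ depends only on $t-t'$ for $t,t'\in I$. Let $K_S$ be the smallest number of cuts that divide $(0,T]$ into intervals on which $X_S$ is stationary.

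Fix $d$, integers $K_0\ge2$ and $k_0\ge0$, and $\delta\in(0,1/2)$. For $\Delta>k_0$, the class $\mathcal P_T(\Delta)$ consists of all such laws, together with break points $0=\tau_0<\tau_1<\dots<\tau_{K+1}=T$, that satisfy the following conditions.

- $0\le K\le K_0$, and $\tau_{j+1}-\tau_j\ge\Delta$ for all $j$.
- $X$ is stationary on each $(\tau_j,\tau_{j+1}]$, with autocovariances $\Gamma_j(k)=\mathbb EX_tX_{t-k}^\top$.
- For $j=1,\dots,K$ we have $\max_{0\le k\le k_0}\max_{a,b}|[\Gamma_j(k)-\Gamma_{j-1}(k)]_{ab}|\ge\delta\sigma_j^2>0$. Here $\sigma_j^2$ is the largest variance of a component in the two segments adjacent to $\tau_j$.

Nothing else is assumed about the dependence within or between segments. We say that an interval *contains the break* $\tau$ if it contains $\tau$ and $\tau+1$.

## 3 Testing for structural breaks

We use two statistics, each computed from a scalar series $Y$ obtained by filtering $X$.

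The first compares the energy of $Y$ on both sides of a point $s$ and gives equal weight to each dyadic scale. Let $\mathbb J=\mathbb Z+\frac12$. For $j\in\mathbb J$ and an integer $n$, put $y_j=Y_{s+1/2+j}$ and $w_j=(1-|j|/n)_+$. Define

$$H(y)=\sum_{j}\frac{w_j^2y_j^2}{j},\qquad N(y)=\sum_j\frac{|w_jy_j|^3}{|j|},\qquad \hat\sigma^2=\frac1{4n}\sum_{|j|<2n}y_j^2,\qquad L=\sum_{j>0}\frac{w_j^2}{j}.$$

Note that $L=\sum_{0<j<n}j^{-1}-\frac32\ge\log n$.

**Theorem 3.1.** *Let $(y_j)_{|j|<2n}$ be centered, Gaussian and stationary. If $x\ge1$ and $n\ge2x^2$, then the event*

$$|H(y)|>1000\Big(x\hat\sigma^2+\sqrt{x\hat\sigma\,\{N(y)+\hat\sigma^3L\}}\Big) \tag{3.1}$$

*has probability at most $2e^{-x^2/2}$.*

At a break in the variance of $Y$, the left side of (3.1) is of order $L$. The right side is of order $x+\sqrt{xL}$.

The second statistic provides efficiency under short memory. A *direction* is a pair $(c,\phi)$ with rational entries, where $c_0,\dots,c_p\in\mathbb Q^d$ and $\phi_i=\phi_{-i}$ for $|i|\le q$. For integers $s$, $\ell\ge1$ and $m\ge\max(8,p+q)$, put

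$$Y_t=\sum_{r=0}^pc_r^\top X_{t-r},\qquad E_j=Y_{s+j}+Y_{s+1-j},\qquad O_j=Y_{s+j}-Y_{s+1-j},\qquad F_j=\sum_i\phi_iE_{j+i}.$$

Here $j$ is an integer. With $J=(2m,(\ell+2)m]$ and $0/0=0$, define

$$Z_h=\sum_{j\in J}F_j\,\frac{O_{j+h}+O_{j-h}}2\quad(0\le h\le m),\qquad \mathsf t^2=\frac{Z_0^2}{\frac2m\sum_{h=1}^mZ_h^2}. \tag{3.2}$$

This statistic uses only observations in $I=(s-(\ell+4)m,\ s+(\ell+4)m]$.

**Theorem 3.2.** *If the components of $X$ entering $Y$ are stationary on $I$, then for all $x\ge1$*

$$\mathbb P(|\mathsf t|>x)\le p_m(x):=\frac43\,x^{3/2}\Big(1+\frac{2(x^2-1)}m\Big)^{-(m-2)/4}.$$

Let $x_m(u)=\inf\{x\ge1:p_m(x)\le u\}$. The form of $p_m$ shows that

$$x_m(u)^2\le(2+o(1))\log(1/u)\qquad\text{if } u\to0 \text{ and }\log(1/u)=o(m). \tag{3.3}$$

To first order, these are the critical values of the standard normal law. Fix an enumeration of all directions and a level $\alpha\in(0,1)$.

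**Step I (testing for structural breaks).** Carry out all of the following tests whose interval $I$ lies in $(0,T]$.

1. Put $x^2=2\log(8d^2T^2/\alpha)$. For every $s$, every power of two $n\ge2x^2$, all components $a,b$, all lags $0\le k\le n$ and both signs, take $Y_t=X_{t,a}\pm X_{t-k,b}$ and $I=(s-3n,s+3n]$. Reject if (3.1) holds.
2. For every $r\le T$, take the $r$-th direction. For every power of two $m\ge\max(8,p+q)$, every $\ell\ge1$ and every multiple $s$ of $m$, reject if
$$|\mathsf t|>x_m(u),\qquad u=\frac{\alpha\, m}{2r(r+1)\,T\,\ell^2\log_2^2(T/m)} .$$

The hypothesis of stationarity is rejected if one of these tests rejects. A rejection is called *false* if the components used by the test are stationary on its interval.

**Theorem 3.3.** *For all $T$, $d$ and every centered Gaussian law of $(X_1,\dots,X_T)$, the probability that Step I makes a false rejection is at most $\alpha$.*

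## 4 Detecting the number and location of break points

The scale dependent calibration in Step I is in the spirit of Dümbgen and Spokoiny (2001). The next two steps follow the principle of the narrowest significant interval [see Fryzlewicz (2024)].

**Step II (intervals containing break points).** For $S\subset\{1,\dots,d\}$, let $\mathcal R_S$ be the set of intervals of all rejecting tests that use only components in $S$.

**Step III (localization).** Select a shortest interval of $\mathcal R_S$, remove it and all intervals that meet it, and repeat until none is left. Let $\hat K_S$ be the number of selected intervals. Their centers $s$ are the estimated break points of $X_S$. For $S=\{1,\dots,d\}$ we write $\hat K$ and $\hat\tau_1<\dots<\hat\tau_{\hat K}$.

The selected intervals are disjoint. Theorem 3.3 therefore gives

$$\mathbb P(\hat K_S\le K_S\text{ for all }S)\ge1-\alpha .$$

The next result is the corresponding finite sample statement about power.

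**Theorem 4.1.** *There is an absolute constant $C$ with the following property. Let $\beta\in(0,1)$. Suppose that $X_{\{a,b\}}$ is stationary on each of the subintervals $(\tau-\Delta,\tau]$ and $(\tau,\tau+\Delta]$ of $(0,T]$, with variances at most $\sigma^2$. Suppose that, for some $0\le k<\Delta$, the two values of $\mathbb EX_{t,a}X_{t-k,b}$ differ by at least $\delta\sigma^2>0$. If*

$$\log\Delta\ge C\beta^{-6}\delta^{-2}\Big\{\sqrt{\log(dT/\alpha)}+\log(k+1)\Big\},$$

*then with probability at least $1-\beta$ some interval of $\mathcal R_{\{a,b\}}$ contains the break $\tau$ and lies in $(\tau-\Delta,\tau+\Delta]$.*

We now state the main result. The standard normal distribution function is denoted by $\Phi$.

**Theorem 4.2.** *Let $k_0<\Delta_T\le T$. An estimator $\tilde K$ with $\sup_{\mathcal P_T(\Delta_T)}\mathbb P(\tilde K\ne K)\to0$ exists if and only if (1.1) holds. More precisely:*

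a) *Assume (1.1) and take $\alpha=1/T$. For every sequence $\rho_T\le\Delta_T$ with $\log\rho_T/\sqrt{\log T}\to\infty$,*
$$\inf_{\mathcal P_T(\Delta_T)}\mathbb P\big(\hat K=K\text{ and }|\hat\tau_j-\tau_j|\le\rho_T\text{ for all }j\le K\big)\longrightarrow1 .$$

b) *If $\log\Delta_T\le c\sqrt{\log T}$ along a sequence of sample sizes, for some $c>0$, then along this sequence*
$$\liminf\ \inf_{\tilde K}\ \sup_{\mathcal P_T(\Delta_T)}\mathbb P(\tilde K\ne K)\ \ge\ \Phi\Big(\frac1{2c}\Big)-\frac12>0 .$$

**Remark 4.3.** Part a) holds, with the same proof, for $\hat K_S$ and every subseries $X_S$ whose law belongs to the class. This attributes breaks to components. Moreover, the procedure does not use $K_0$, $k_0$, $\delta$ or $\Delta_T$. Under (1.1) it is therefore consistent for every fixed finite list of stationary Gaussian regimes in which neighbors have different autocovariance functions.

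**Remark 4.4.** The lower bound does not rely on a lack of ergodicity. It remains true if all regimes are finite moving averages of one Gaussian white noise, which is within the model of Preuß et al. (2015). This is shown at the end of the proof.

## 5 Adaptation to short memory

In this section $d$ is fixed. Much shorter segments suffice when the regimes are regular.

**Theorem 5.1.** *Fix two different autocovariance functions with bounded spectral densities. There is a constant $C$, depending on them, with the following property. Suppose that $X$ has these autocovariances on $(\tau-\Delta,\tau]$ and $(\tau,\tau+\Delta]$, that $\Delta\ge C\log T$, and that $\alpha\ge1/T$. Then, with probability tending to one, a rejected interval of length at most $C\log T$ contains the break $\tau$.*

For small breaks we can also determine the constant. Let $A,B$ be continuous, $2\pi$-periodic, $\mathbb C^{d\times d}$ valued functions with real Fourier coefficients, and let $A(\lambda)$ be invertible for all $\lambda$. Let $X^{[u]}$ be the process obtained by applying the transfer function $A+uB$ to one fixed standard Gaussian white noise. Put

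$$f=\frac{AA^*}{2\pi},\qquad \dot f=\frac{AB^*+BA^*}{2\pi},$$

and assume that $\dot f\not\equiv0$. With $\varrho$ denoting the spectral radius, define

$$\mathcal I=\frac1{4\pi}\int_{-\pi}^\pi\operatorname{tr}\{(f^{-1}\dot f)^2\}\,d\lambda,\qquad \mathcal I_*=\frac1{4\pi}\int_{-\pi}^\pi\varrho(f^{-1}\dot f)^2\,d\lambda .$$

The first quantity is the Fisher information per observation. We have $\mathcal I/d\le\mathcal I_*\le\mathcal I$. Equality $\mathcal I_*=\mathcal I$ holds if $\dot f(\lambda)$ has rank at most one for all $\lambda$, and in particular if $d=1$.

For $\Delta\le\tau\le T-\Delta$, let $P_\tau$ be the law of the series that equals $X^{[-\kappa/2]}$ on $(\tau-\Delta,\tau]$, $X^{[\kappa/2]}$ on $(\tau,\tau+\Delta]$, and $X^{[0]}$ elsewhere.

**Theorem 5.2.** *Fix $\alpha,\epsilon\in(0,1)$, and let $\kappa\to0$, $\Delta\to\infty$ and $T/\Delta\to\infty$.*

a) *If $\Delta\kappa^2\mathcal I_*\ge4(1+\epsilon)\log(T/\Delta)$, then with $P_\tau$-probability tending to one, uniformly in $\tau$, a rejected subinterval of $(\tau-\Delta,\tau+\Delta]$ contains the break $\tau$. The center $\hat\tau$ of the first interval selected in Step III satisfies*
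$$\liminf\min_\tau P_\tau(|\hat\tau-\tau|<2\Delta)\ge1-\alpha.$$

b) *If $\Delta\kappa^2\mathcal I\le4(1-\epsilon)\log(T/\Delta)$, then $\min_\tau P_\tau(|\tilde\tau-\tau|<2\Delta)\to0$ for every estimator $\tilde\tau$, even if it uses $A$, $B$, $\kappa$ and $\Delta$.*

When $\mathcal I_*=\mathcal I$, validity under arbitrary dependence thus costs nothing to first order. For changes of higher rank, a gap of at most a factor $d$ remains between the two bounds.

## 6 The role of Gaussianity

For linear processes with unrestricted innovations, even a doubling of the variance of white noise cannot be detected at a uniformly small level. The following result adapts the Poisson construction of Bickel and Bühlmann (1996).

Let $Q_\tau$ be the law of $T$ independent centered normal variables with variance $1$ up to time $\tau$ and variance $2$ afterwards. Let $Q'_\tau$ be the law with the two variances interchanged.

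**Theorem 6.1.** *Suppose that a test $\varphi$ has level $\alpha$ for all stationary finite moving averages of bounded, centered, independent and identically distributed innovations. Then*

$$\frac1{2T}\sum_{\tau=1}^T\big(\mathbb E_{Q_\tau}\varphi+\mathbb E_{Q'_\tau}\varphi\big)\le e\,\alpha .$$

## 7 Appendix I: Proofs of the main results

Throughout, $\|\cdot\|$ is the Euclidean or operator norm and $\|\cdot\|_F$ is the Frobenius norm. Constants $C$ may change from line to line. We use three classical results.

- **Carathéodory** [see Grenander and Szegő (1958), Chapter 4]. A real symmetric nonnegative definite Toeplitz matrix has entries $r(j-k)$, where $r(h)=\int\cos(h\lambda)\,dG(\lambda)$ for a finitely supported measure $G$ on $[0,\pi]$.
- **Gaussian isoperimetry** [Borell (1975)]. If a closed set has standard Gaussian measure at least $1/2$, then its closed $x$-neighborhood has measure at least $\Phi(x)$.
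- **Anticoncentration** [Carbery and Wright (2001), Theorem 8]. A polynomial $V$ of degree at most two in a Gaussian vector, with $\mathbb E|V|>0$, satisfies $\mathbb P(|V|\le\eta\,\mathbb E|V|)\le C\sqrt\eta$ for an absolute constant $C$.

### 7.1 Two lemmas

Write $\langle\cdot\rangle$ for the average over $\lambda\in[0,2\pi]$. For a finitely supported sequence $h$ on $\mathbb J$, put

$$\|h\|_W=\Big\langle\Big|\sum_jh_je^{ij\lambda}\Big|\Big\rangle.$$

**Lemma 7.1.** *Every real, finitely supported $h$ on $\mathbb J$ satisfies*

$$\Big(\sum_j\frac{h_j^2}{j}\Big)^2\le4\pi\,\|h\|_W\sum_j\frac{|h_j|^3}{|j|}.$$

For sequences that vanish on a half line, a bound of this form follows from Hardy's inequality. Here both signs of $j$ are allowed. The proof is a heat flow computation of Hardy–Stein type. It was suggested by the way the length of a curve controls its deviations from straight lines [Jones (1990)].

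*Proof.* Let $U(t,\lambda)=\sum_jh_je^{-tj^2+ij\lambda}$, and let primes denote derivatives in $\lambda$. Then $\partial_tU=U''$. The function $V=(|U|^2+\epsilon^2)^{1/2}$ is $2\pi$-periodic in $\lambda$, and

$$V''-\partial_tV=\frac{|U'|^2V^2-(\operatorname{Re}\bar UU')^2}{V^3}\ge\frac{(\operatorname{Im}\bar UU')^2}{V^3}.$$

Integrate over $\lambda$ and $t$, and let $\epsilon\downarrow0$. With $0/0=0$, this gives

$$\int_0^\infty\Big\langle\frac{(\operatorname{Im}\bar UU')^2}{|U|^3}\Big\rangle dt\le\|h\|_W .$$

By Parseval's identity, $\langle\operatorname{Im}\bar UU'\rangle=\sum_jjh_j^2e^{-2tj^2}$. The integral of this over $t$ is $\frac12\sum_jh_j^2/j$. The Cauchy–Schwarz inequality now yields

$$\frac14\Big(\sum_j\frac{h_j^2}j\Big)^2\le\|h\|_W\int_0^\infty\langle|U|^3\rangle\,dt .$$

Put $\omega_j=e^{-tj^2}$. By $|U|\le\sum|h_j|\omega_j$, Parseval's identity and Hölder's inequality,

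$$\langle|U|^3\rangle\le\sum_j|h_j|\omega_j\sum_jh_j^2\omega_j\le\sum_j\omega_j\sum_j|h_j|^3\omega_j .$$

Poisson summation gives

$$\sum_{j\in\mathbb J}\omega_j=\sqrt{\pi/t}\sum_{k\in\mathbb Z}(-1)^ke^{-\pi^2k^2/t}\le\sqrt{\pi/t}.$$

The claim follows from $\int_0^\infty\sqrt{\pi/t}\,e^{-tj^2}dt=\pi/|j|$. $\square$

For a sequence $z$ on $\{j\in\mathbb J:|j|<n\}$, put $Q(z)=\sup_\lambda|\sum_jw_jz_je^{ij\lambda}/j|$. We write $wz$ for the pointwise product.

**Lemma 7.2.** *Let $(e_j)_{|j|<n}$ be centered, Gaussian and stationary with variance $\varsigma^2$. With probability at least $\Phi(x)$ we can write $e=z+h$, where*

$$|H(z)|\le11\varsigma^2,\qquad Q(z)\le31\varsigma,\qquad N(z)\le20\varsigma^3L,\qquad\|wh\|_W\le x\varsigma . \tag{7.1}$$

*Proof.* We have $w_j=\mathbb Ee^{ijV}$ for a random variable $V$ with a Fejér density $p$. Poisson summation gives $\sum_jw_je^{ij\lambda}=2\pi\sum_k(-1)^kp(\lambda+2\pi k)$. Hence

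$$\|w\|_W\le1,\qquad\|wh\|_W\le\|h\|_W\quad\text{for finitely supported }h. \tag{7.2}$$

The symmetric partial sums of $\sum_{j\in\mathbb J}e^{ij\lambda}/j$ converge boundedly to $i\pi\chi(\lambda)$, where $\chi(\lambda)=\operatorname{sign}\sin(\lambda/2)$. Therefore

$$\sum_j\frac{w_je^{ij\lambda}}j=i\pi\,\mathbb E\chi(\lambda+V),\qquad\Big|\sum_j\frac{w_j^2e^{ij\lambda}}j\Big|\le\pi . \tag{7.3}$$

For the second statement, replace $V$ by a sum of two independent copies.

By Carathéodory's theorem we may assume that

$$e_j=\operatorname{Re}\sum_l\zeta_le^{i\mu_lj},\qquad\zeta_l=c_l(\xi_l-i\xi_l'),\qquad\sum_lc_l^2=\varsigma^2 .$$

Here the sum is finite, the $\mu_l\in[0,\pi]$ are increasing, and $\xi=(\xi_l,\xi_l')_l$ is standard Gaussian. We check that each of the first three bounds in (7.1) fails for $z=e$ with probability at most $1/6$.

First, $\mathbb EH(e)=0$. If $\gamma$ is the autocovariance function of $e$, then

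$$\operatorname{Var}H(e)=2\sum_{j,k}\frac{w_j^2w_k^2}{jk}\gamma(j-k)^2\le2\pi^2\varsigma^4 .$$

The inequality follows from (7.3), because $\gamma^2$ is the Fourier transform of a positive measure of mass $\varsigma^4$.

Second, for almost every $\lambda'$, each of the sequences $l\mapsto\chi(\lambda'\pm\mu_l)$ takes values $\pm1$ and changes sign at most once. By (7.3),

$$Q(e)\le\pi\Big(\max_r\Big|\sum_{l\le r}\zeta_l\Big|+\max_r\Big|\sum_{l>r}\zeta_l\Big|\Big).$$

Lévy's inequality bounds the second moment of each maximum by $4\varsigma^2$. Thus $\mathbb EQ(e)^2\le16\pi^2\varsigma^2$.

Third, $\mathbb EN(e)\le3.2\,\varsigma^3L$.

By Markov's inequality, the closed set of those $\xi$ for which all three bounds hold has measure at least $1/2$. With probability at least $\Phi(x)$, the vector $\xi$ is the sum of a point of this set and a vector $u=(u_l,u_l')_l$ with $\|u\|\le x$. Let $z$ and $h$ be the corresponding sequences. By (7.2),

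$$\|wh\|_W\le\sum_l|c_l|\,|u_l-iu_l'|\le x\varsigma.\qquad\square$$

### 7.2 Proof of Theorem 3.1

We begin with facts about prediction that are used again in Section 8. Let $W$ be a centered stationary Gaussian sequence with autocovariances $r(h)=\int\cos(h\lambda)\,dG$. Put

$$\Omega_n(\theta)=I_n+\theta\,(r(j-k))_{j,k=1}^n,$$

$$v_n(\theta)=\min_{g\in\mathbb R^n}\Big\{1+\|g\|^2+\theta\int\Big|1-\sum_{k=1}^ng_ke^{ik\lambda}\Big|^2dG\Big\}. \tag{7.4}$$

Then $v_n(\theta)$ is the error variance of the best linear predictor with $n$ lags for the sum of $\sqrt\theta\,W$ and an independent standard white noise. It is at least one, it is nonincreasing in $n$, and it is continuous and nondecreasing in $\theta$. Moreover, $\det\Omega_n=v_0\cdots v_{n-1}$.

We also have $\mathbb E\exp(-\frac\theta2\sum_{j=1}^nW_j^2)=\det\Omega_n(\theta)^{-1/2}$. Apply Jensen's inequality to the average over $k$ consecutive blocks of length $n$. This gives

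$$\det\Omega_{kn}(\theta/k)\ge\det\Omega_n(\theta)\ge v_n(\theta)^n . \tag{7.5}$$

The true variance of $y$ may be much larger than $\hat\sigma^2$. We therefore split off the part of $y$ that is reproduced by a filter of small norm. Such filters are used for denoising by Juditsky and Nemirovski (2009), and a related shift argument appears in Avron et al. (2019).

The event (3.1) is open. By the portmanteau theorem it suffices to treat $y$ plus an arbitrarily small independent white noise. Then $v_n(\theta)\to\infty$ as $\theta\to\infty$, and we can choose $\theta$ with

$$v_n(\theta)=1+\eta,\qquad\eta=2x^2/n\le1.$$

Let $g$ be the minimizer in (7.4). Put $e=y-g*y$ on $|j|<n$, and let $\varsigma^2$ be the variance of $e_j$. Then $\|g\|^2\le\eta$ and $\theta\varsigma^2\le\eta$.

By (7.5) with $k=4$, we have $\mathbb Ee^{-\theta n\hat\sigma^2/2}\le(1+\eta)^{-n/2}\le2^{-x^2}$. Hence

$$\mathbb P(6\hat\sigma^2<\varsigma^2)\le e^{\theta n\varsigma^2/12}\,2^{-x^2}\le e^{x^2/6}\,2^{-x^2}\le e^{-x^2/2}.$$

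Extend $y$ by zero outside $|j|<2n$. By (7.2) and the Cauchy–Schwarz inequality,

$$\|w(g*y)\|_W\le\|g\|\,\|y\|\le\sqrt8\,x\hat\sigma .$$

Now apply Lemma 7.2 to $e$. With probability at least $1-2e^{-x^2/2}$ we have $\varsigma^2\le6\hat\sigma^2$ and $y=z+h$ on $|j|<n$. Here $z$ satisfies the first three bounds in (7.1), and

$$\|wh\|_W\le(\sqrt6+\sqrt8)\,x\hat\sigma\le6x\hat\sigma .$$

Expand the quadratic form $H(z+h)$. Use Parseval's identity for the cross term and Lemma 7.1 for $wh$. This gives

$$|H(y)|\le|H(z)|+2Q(z)\|wh\|_W+\sqrt{4\pi\|wh\|_W\,N(h)} .$$

The first two terms add up to at most $(66+912x)\hat\sigma^2\le1000x\hat\sigma^2$. Further,

$$N(h)\le4N(y)+4N(z)\le4N(y)+1176\,\hat\sigma^3L.$$

The last term is therefore at most $300\sqrt{x\hat\sigma\{N(y)+\hat\sigma^3L\}}$, and (3.1) fails. $\square$

### 7.3 Proof of Theorem 3.3

There are at most $T$ pairs $(n,k)$, so the first family has at most $2d^2T^2$ tests. By Theorem 3.1, each has level $\alpha/(4d^2T^2)$.

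In the second family we have $m\le T/10$, and there are at most $T/m$ centers for each $m$. By Theorem 3.2, the levels add up to at most $\frac\alpha2\sum_{\ell\ge1}\ell^{-2}\sum_{i\ge3}i^{-2}<\alpha/2$. A union bound completes the proof. $\square$

### 7.4 Proof of Theorem 4.1

Take $s=\tau$, and let $n$ be the largest power of two with $3n\le\Delta$. Note that $\delta\le2$ and $x^2\le10\log(dT/\alpha)$. If the constant in the theorem is large, then

$$L\ge\log n\ge C'\beta^{-6}\delta^{-2}\{x+\log(k+1)\}$$

with $C'$ as large as we wish. In particular $n\ge\max(k,2x^2)$, $x\le L$ and $\delta L\ge12\log(k+1)$.

For one choice of sign, the variances of $Y_t=X_{t,a}\pm X_{t-k,b}$ in the two regimes differ by a number $D$ with $|D|\ge2\delta\sigma^2$. All $y_j$ have variance at most $4\sigma^2$. The difference $\mathbb Ey_j^2-\mathbb Ey_{-j}^2$ equals $D$ for $j>k$, and it is within $4\sigma^2$ of $D$ for $0<j<k$. Since $\sum_{0<j<k}1/j\le3\log(k+1)$, we obtain

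$$|\mathbb EH(y)|\ge2\delta\sigma^2L-12\sigma^2\log(k+1)\ge\delta\sigma^2L .$$

By anticoncentration and Markov's inequality, with probability at least $1-\beta$,

$$|H(y)|\ge C^{-1}\beta^2\delta\sigma^2L,\qquad\hat\sigma^2\le C\sigma^2/\beta,\qquad N(y)\le C\sigma^3L/\beta .$$

On this event the right side of (3.1) is at most $C\sigma^2\beta^{-1}\sqrt{xL}$. For large $C'$ the test therefore rejects. $\square$

### 7.5 Proof of Theorem 4.2

*Proof of part a).* Apply Theorem 3.3, and apply Theorem 4.1 with $\Delta=\lfloor\rho_T/4\rfloor$ and arbitrarily small $\beta$. With probability tending to one, uniformly over the class, two statements hold. Every rejected interval contains a break, and every $\tau_j$ is contained in a rejected interval $I_j$ of length at most $\rho_T/2$.

In Step III, $I_j$ is removed by a selected interval that meets it and is not longer, possibly $I_j$ itself. Distinct breaks are at least $\rho_T$ apart, so the only break this interval can contain is $\tau_j$. The selected intervals are disjoint and each contains a break. Hence there are exactly $K$ of them, and $|\hat\tau_j-\tau_j|\le\rho_T$.

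*Proof of part b).* We may take $d=1$, since independent standard white noise components can be added. Write $\Delta=\Delta_T$ and $D(\lambda)=\sum_{t=1}^\Delta e^{-it\lambda}$. Since $|D(\lambda)|\le\min(\Delta,\pi/|\lambda|)$ on $[-\pi,\pi]$, we have

$$\Lambda:=\langle|D|\rangle\le1+\log\Delta.$$

Let $\psi,v\in\ell^2(\mathbb Z)$ be the real sequences with Fourier transforms $\hat\psi=(|D|/\Lambda)^{1/2}$ and $\hat v=D/\hat\psi$. Then $\|\psi\|=1$ and $\psi*v=1_{(0,\Delta]}$. The numbers $R(k)=\sum_tv_tv_{t+k}$ are the Fourier coefficients of $\Lambda|D|$, so

$$|R(k)|\le\Lambda^2,\qquad\sum_kR(k)^2=\Lambda^2\Delta .$$

Let $\varepsilon$ be standard Gaussian white noise, and let $\xi$ be an independent standard normal variable. Let $\mathbb P_0$ be the law of $X=\psi*\varepsilon$, which has $K=0$. For each of the $M=T-3\Delta+1$ values $\tau\in[\Delta,T-2\Delta]$, let $\mathbb P_\tau$ be the law of

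$$X_t=(\psi*\varepsilon)_t+\xi\,1\{\tau<t\le\tau+\Delta\}=\big(\psi*(\varepsilon+\xi v_{\cdot-\tau})\big)_t .$$

This series has three stationary segments with variances $1,2,1$. It belongs to $\mathcal P_T(\Delta)$ and has $K=2$.

Condition on $\xi=z$ with $|z|\le1/(2c)$. The law of $\varepsilon+zv_{\cdot-\tau}$ has a density $\mathcal L_\tau$ with respect to the law of $\varepsilon$, and $\mathbb E\mathcal L_\tau\mathcal L_{\tau'}=\exp\{z^2R(\tau-\tau')\}$. By the Cauchy–Schwarz inequality,

$$\mathbb E\Big(\frac1M\sum_\tau\mathcal L_\tau-1\Big)^2\le\frac{z^2e^{z^2\Lambda^2}}{M^2}\sum_{\tau,\tau'}|R(\tau-\tau')|\le z^2e^{z^2\Lambda^2}\Lambda\sqrt{\Delta/M}\le T^{-1/4+o(1)} .$$

The total variation distance between $\mathbb P_0$ and $M^{-1}\sum_\tau\mathbb P_\tau$ is thus at most $\mathbb P(|\xi|>1/(2c))+o(1)$. For every estimator it follows that

$$\mathbb P_0(\tilde K\ne0)+\max_\tau\mathbb P_\tau(\tilde K\ne2)\ge2\Phi\Big(\frac1{2c}\Big)-1-o(1).$$

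This proves b), and the equivalence follows from a) and b).

For Remark 4.4, fix $T$. Truncate $\psi$ to $[-r,r]$, replace $\xi$ by $r^{-1/2}\sum_{l=3r+1}^{4r}\varepsilon_{t-l}$, and shift $\varepsilon$ to make the filters causal. As $r\to\infty$, the covariance matrices converge to the nonsingular ones above, so the laws converge in total variation. They eventually belong to the class because $\delta<1/2$. $\square$

### 7.6 Proof of Theorem 6.1

Let $\eta_1,\eta_2,\dots$ be independent centered normal variables. The variance of $\eta_j$ is $1$ if $\lceil j/T\rceil$ is odd and $2$ otherwise. For an integer $k$, put $M=2kT+T-1$ and $p=1/(2kT)$. Let the $\varepsilon_t$ be independent of each other and of $\eta$, equal to $\pm1$ with probability $p/2$ each and zero otherwise.

Given $\eta$, the series $X_t=\sum_{j=1}^M\eta_j\varepsilon_{t-j}$ satisfies the null hypothesis. Hence $\mathbb E\varphi(X)\le\alpha$.

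The sample involves $M+T-1$ innovations. For $0\le r<2kT$, the probability that $\varepsilon_{-r}$ is the only nonzero one is $p(1-p)^{M+T-2}$. On this event, $X_t=\varepsilon_{-r}\eta_{t+r}$ for $t=1,\dots,T$. As $r$ varies, the law of this vector runs $k$ times through the $2T$ laws $Q_\tau,Q_\tau'$. The average power is therefore at most $\alpha(1-p)^{-(M+T-2)}$, which tends to $e\alpha$ as $k\to\infty$. $\square$

## 8 Appendix II: The studentized statistic

### 8.1 Proof of Theorem 3.2

We use the splitting of a symmetric Toeplitz matrix into an even and an odd part [see Cantoni and Butler (1976)]. Let $\gamma(k)=\int\cos(k\lambda)\,dG_Y$ be the autocovariances of $Y$ in the window. Direct calculation gives $\operatorname{Cov}(E_j,O_k)=0$ and

$$\operatorname{Cov}(O_j,O_k)=2\gamma(j-k)-2\gamma(j+k-1)=4\int\sin\{\lambda(j-\tfrac12)\}\sin\{\lambda(k-\tfrac12)\}\,dG_Y .$$

Thus $E$ and $O$ are independent. Given $E$, the vector $(Z_0,\dots,Z_m)$ is centered Gaussian with

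$$\operatorname{Cov}(Z_h,Z_k)=\int\cos(h\lambda)\cos(k\lambda)\,dG,\qquad dG=4\Big(\sum_{j\in J}F_j\sin\{\lambda(j-\tfrac12)\}\Big)^2dG_Y .$$

It suffices to prove the bound for such a vector with an arbitrary finite measure $G$, and for $x>1$. The event $\{mZ_0^2>2x^2\sum_{h\ge1}Z_h^2\}$ is open, so we may add a small multiple of Lebesgue measure to $G$.

In the notation of (7.4), choose $\theta$ with

$$v_m(2\theta)=1+\eta,\qquad\eta=2(x^2-1)/m .$$

Let $\Omega=\Omega_{2m+1}(\theta)$, indexed by $-m,\dots,m$. Let $\Omega^+$ and $\Omega^-$ be its restrictions to even and odd vectors. The vector $Z=(Z_{|h|})_{|h|\le m}$ is distributed as the even part of $W$. On even vectors its covariance is $(\Omega^+-I)/\theta$.

*A lower bound for $\det\Omega^+$.* By (7.5),

$$\det\Omega^+\det\Omega^-=\det\Omega\ge\det\Omega_{2m}(\theta)\ge(1+\eta)^m.$$

Let $\pi_k$ be the partial autocorrelations belonging to $\Omega$, and write $v_k=v_k(\theta)$. Under the covariance $\Omega$, the coordinates $\pm k$ have conditional variance $v_{2k-1}$ and conditional correlation $\pi_{2k}$, given the coordinates between them. Hence

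$$\det\Omega^+=v_0\prod_{k=1}^mv_{2k-1}(1+\pi_{2k}),\qquad\det\Omega^-=\prod_{k=1}^mv_{2k-1}(1-\pi_{2k}).$$

Let $P(z)=1-\sum_kg_kz^k$, where $g$ is the minimizer for $v_{2m}$. The Durbin–Levinson recursion [Brockwell and Davis (1991), Proposition 5.2.1] gives

$$v_{2m}=v_0\prod_{k\le2m}(1-\pi_k^2),\qquad P(\pm1)=\prod_{k\le2m}\{1-(\pm1)^k\pi_k\}.$$

Since $\|g\|^2\le v_{2m}(\theta)-1\le\eta$, we obtain

$$\frac{\det\Omega^-}{\det\Omega^+}=\frac{P(1)P(-1)}{v_{2m}}\le\Big(1-\sum_{k=1}^mg_{2k}\Big)^2\le(1+\sqrt{m\eta})^2\le3x^2 .$$

Consequently,

$$\det\Omega^+\ge\frac{(1+\eta)^{m/2}}{\sqrt3\,x}. \tag{8.1}$$

*A lower bound for $\omega=[\Omega^{-1}]_{00}$.* We have $1/\omega=\min\{u^\top\Omega u:u_0=1\}$. Take $u_{\pm k}=-g'_k/2$, where $g'$ is the minimizer for $v_m(2\theta)$. Then

$$\frac1\omega\le1+\frac{\|g'\|^2}2+\theta\int\Big\{\operatorname{Re}\Big(1-\sum_kg'_ke^{ik\lambda}\Big)\Big\}^2dG\le1+\frac\eta2 .$$

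With $b=1+m/x^2$, this gives

$$1-b(1-\omega)\ge\frac1{x^2(1+\eta/2)}>0 . \tag{8.2}$$

*Conclusion.* The event $|\mathsf t|>x$ equals $\{bZ_0^2>\|Z\|^2\}$. Its probability is at most

$$\mathbb E\exp\Big\{\frac\theta2(bZ_0^2-\|Z\|^2)\Big\}=(\det\Omega^+)^{-1/2}\{1-b(1-\omega)\}^{-1/2}.$$

By (8.1) and (8.2), this is at most $3^{1/4}x^{3/2}(1+\eta)^{1/2-m/4}\le p_m(x)$. $\square$

### 8.2 Moment bounds and proof of Theorem 5.1

Fix a direction. Let $\ell$ be bounded, let $m\to\infty$, and put $n=\ell m$. Let $\mathbf X$ be the vector of all observations in $I$, and suppose that its covariance matrix satisfies $\|\Sigma\|\le C$.

We have $Z_h=\mathbf X^\top M_h\mathbf X$ with symmetric matrices $M_h$. The vectors $F$ and $O$ are bounded linear images of $\mathbf X$. Hence (3.2) gives

$$\|M_h\|\le C,\qquad\Big\|\sum_hz_hM_h\Big\|_F^2\le Cn\|z\|^2 . \tag{8.3}$$

The covariance matrix of $(Z_0,\dots,Z_m)$ thus has norm at most $Cn$. A joint fourth cumulant of the $Z_h$ is a fixed linear combination of traces of products of four matrices $M_h\Sigma$, and is therefore $O(n)$. It follows that

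$$\operatorname{Var}\sum_h(Z_h-\mathbb EZ_h)^2\le C(mn^2+m^2n).$$

Chebyshev's inequality gives

$$Z_0=\mathbb EZ_0+O_P(\sqrt n),\qquad\frac2m\sum_{h=1}^m(Z_h-\mathbb EZ_h)^2=\frac2m\sum_{h=1}^m\operatorname{Var}Z_h+O_P(\sqrt n). \tag{8.4}$$

By Section 8.1, $\operatorname{tr}(M_h\Sigma_0)=0$ for every stationary covariance $\Sigma_0$. Hence (8.3) also yields

$$\frac2m\sum_{h=1}^m(\mathbb EZ_h)^2=\frac2m\sup_{\|z\|=1}\Big[\operatorname{tr}\Big\{\sum_{h=1}^mz_hM_h(\Sigma-\Sigma_0)\Big\}\Big]^2\le Cn\|\Sigma-\Sigma_0\|^2 . \tag{8.5}$$

To prove Theorem 5.1, choose $Y_t=X_{t,a}\pm X_{t-k,b}$ so that its variances in the two regimes differ by $D\ne0$. Take $q=0$, $\phi_0=1$ and $\ell=1$. Let $m$ be the smallest power of two with $m\ge C_1\log T$, and let $s$ be a multiple of $m$ nearest to $\tau$.

The two diagonal blocks of $\Sigma$ have bounded norm, so $\|\Sigma\|\le C$. Moreover, $\mathbb EZ_0=mD$ for large $T$. By (8.4) and (8.5) with $\Sigma_0=0$, we have $\mathsf t^2\ge c_1m$ with probability tending to one. The constant $c_1>0$ does not depend on $C_1$.

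For large $T$, the level $u$ of this test is at least $T^{-3}$. If $C_1\ge40$, then $p_m(\sqrt{20\log T})\le T^{-3}$, so $x_m(u)^2\le20\log T$. The test therefore rejects if also $c_1C_1>20$. Its interval has length at most $20C_1\log T$. $\square$

### 8.3 Proof of Theorem 5.2

*Proof of part a).* For a direction, put $\hat c(\lambda)=\sum_rc_re^{ir\lambda}$ and $\hat\phi(\lambda)=\sum_k\phi_ke^{ik\lambda}$. Put also $f_Y=\hat c^*f\hat c$, $\dot f_Y=\hat c^*\dot f\hat c$ and

$$\mathcal I(c,\phi)=\frac{(\int\hat\phi\dot f_Y)^2}{4\pi\int\hat\phi^2f_Y^2}.$$

Let $\mu(\lambda)$ be an eigenvalue of $f^{-1}\dot f$ of largest modulus, with an eigenvector $e(\lambda)$ normalized by $e^*fe=1$. Choose both measurably, with $\mu$ even and $e(-\lambda)=\overline{e(\lambda)}$. For $\hat c=e$ and $\hat\phi=\mu$, the ratio equals $\mathcal I_*$.

These bounded functions can be approximated, boundedly and almost everywhere, by trigonometric polynomials with rational coefficients. A shift of the filter $c$ does not change the ratio. We can therefore fix a direction and an integer $k$ with

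$$(1-6/k)(1+\epsilon)\,\mathcal I(c,\phi)>(1+\epsilon/2)\,\mathcal I_* . \tag{8.6}$$

Let $m$ be the power of two in $(\Delta/(2k),\Delta/k]$. Let $s$ be a multiple of $m$ nearest to $\tau$, and put $\ell=\lfloor\Delta/m\rfloor-5$. Then $I$ contains the break and lies in $(\tau-\Delta,\tau+\Delta]$. Also $\ell\le2k$ and $n\ge(1-6/k)\Delta$. All estimates below are uniform in $\tau$.

Consider $\mathbb E(E_{j+i}O_j)$ for $j\in J$ and $|i|\le q$. The two covariances across the break have the same lag $2j+i-1$ and opposite signs. They cancel because the regimes are jointly stationary. The spectral densities of the regimes differ by $\kappa\dot f$, so

$$\mathbb EZ_0=n\kappa\int\hat\phi\dot f_Y .$$

Let $\Sigma_0$ be the covariance matrix of $X^{[0]}$ on $I$. Then $\|\Sigma-\Sigma_0\|=O(\kappa)$. By (8.3), replacing $\Sigma$ by $\Sigma_0$ changes each $\operatorname{Var}Z_h$ by $O(\kappa n)$.

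For an even function $\psi$, write $\psi[l]=\int\psi(\lambda)\cos(l\lambda)\,d\lambda$. Under $\Sigma_0$ the vectors $F$ and $O$ are independent. With $\psi=\hat\phi^2f_Y$ and $\psi_h=\cos^2(h\lambda)f_Y$, the variance of $Z_h$ is then

$$4\sum_{j,j'\in J}\big(\psi[j-j']+\psi[j+j'-1]\big)\big(\psi_h[j-j']-\psi_h[j+j'-1]\big).$$

We have $\psi_0=f_Y$, and $\frac2m\sum_{h=1}^m\psi_h\to f_Y$ in $L^2$. In both cases the terms involving $j+j'-1>4m$ contribute $o(n)$, by the Cauchy–Schwarz inequality. Parseval's identity now shows that $\operatorname{Var}Z_0$ and $\frac2m\sum_{h=1}^m\operatorname{Var}Z_h$ are both equal to

$$8\pi n\int\hat\phi^2f_Y^2+o(n).$$

Since $n\kappa^2\to\infty$, we conclude from (8.4), (8.5) and (8.6) that

$$\mathsf t^2=(1+o_P(1))\,\tfrac12\,n\kappa^2\,\mathcal I(c,\phi)\ge(2+\epsilon+o_P(1))\log(T/\Delta).$$

The level of this test satisfies $\log(1/u)=(1+o(1))\log(T/\Delta)=o(m)$. By (3.3), the test rejects with probability tending to one.

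If it rejects and no rejection is false, the first selected interval has length at most $2\Delta$. It contains one of the breaks $\tau-\Delta$, $\tau$, $\tau+\Delta$. Thus $|\hat\tau-\tau|<2\Delta$.

*Proof of part b).* Regard $A$ and $B$ as convolution operators on $\ell^2(\mathbb Z;\mathbb R^d)$. Let $U$ be multiplication by the sequence $u_t$ that equals $-1/2$ on $(\tau-\Delta,\tau]$, $1/2$ on $(\tau,\tau+\Delta]$, and zero elsewhere. Under $P_\tau$ we observe the restriction of $(A+\kappa UB)\varepsilon$ to $(0,T]$.

Let $\Sigma_\tau$ be the covariance matrix of this sample. Let $P_0$ and $\Sigma_0$ be its law and covariance matrix for $\kappa=0$. With $\Pi$ the restriction map and $G=A^{-1}UB$, we have

$$D:=\Sigma_0^{-1/2}(\Sigma_\tau-\Sigma_0)\Sigma_0^{-1/2}=V^*\{\kappa(G+G^*)+\kappa^2GG^*\}V,$$

where $V=A^*\Pi^*\Sigma_0^{-1/2}$ is an isometry. In particular $\|D\|=O(\kappa)$.

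For any fixed convolution operator $\Psi$ with square summable coefficients $\Psi_k$,

$$\|\Psi U-U\Psi\|_F^2=\sum_k\|\Psi_k\|_F^2\sum_t(u_{t+k}-u_t)^2\le C\sum_k\|\Psi_k\|_F^2\min(|k|,\Delta)=o(\Delta).$$

Take $\Psi=A^{-1}B+(A^{-1}B)^*$. The last bound, applied to $A^{-1}$ and to $(A^{-1}B)^*$, shows that $\|G+G^*-U\Psi\|_F=o(\sqrt\Delta)$. The symbol of $\Psi$ is Hermitian and similar to $f^{-1}\dot f$. Since $\sum_tu_t^2=\Delta/2$, we get $\|U\Psi\|_F^2=\Delta\mathcal I$. Also $\|GG^*\|_F=O(\sqrt\Delta)$. Hence

$$\|D\|_F^2\le(1+o(1))\,\Delta\kappa^2\mathcal I .$$

Under $P_\tau$, the variable $\log(dP_\tau/dP_0)$ is distributed as $\frac12\{\xi^\top D\xi-\log\det(I+D)\}$ with $\xi$ standard Gaussian. Its mean is $(\frac14+o(1))\|D\|_F^2$ and its variance is $\frac12\|D\|_F^2$. It is therefore at most $(1-\epsilon/2)\log(T/\Delta)$ with probability tending to one, uniformly in $\tau$.

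For $\tau=(4i-2)\Delta$ with $1\le i\le T/(4\Delta)$, the events $\mathcal A_\tau=\{|\tilde\tau-\tau|<2\Delta\}$ are disjoint. One of them satisfies $P_0(\mathcal A_\tau)\le C\Delta/T$. For this $\tau$,

$$P_\tau(\mathcal A_\tau)\le(T/\Delta)^{1-\epsilon/2}\,C\Delta/T+o(1)\longrightarrow0 .\qquad\square$$

## References

Aue, A., Hörmann, S., Horváth, L. and Reimherr, M. (2009). Break detection in the covariance structure of multivariate time series models. *Ann. Statist.* 37.

Avron, H., Kapralov, M., Musco, C., Musco, C., Velingker, A. and Zandieh, A. (2019). A universal sampling method for reconstructing signals with simple Fourier transforms. *Proc. 51st ACM STOC.*

Bickel, P. J. and Bühlmann, P. (1996). What is a linear process? *Proc. Natl. Acad. Sci. USA* 93.

Borell, C. (1975). The Brunn–Minkowski inequality in Gauss space. *Invent. Math.* 30.

Brockwell, P. J. and Davis, R. A. (1991). *Time Series: Theory and Methods*, 2nd ed. Springer.

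Cantoni, A. and Butler, P. (1976). Eigenvalues and eigenvectors of symmetric centrosymmetric matrices. *Linear Algebra Appl.* 13.

Carbery, A. and Wright, J. (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.* 8.

Casini, A. and Perron, P. (2024). Change-point analysis of time series with evolutionary spectra. *J. Econometrics* 242.

Cho, H. and Fryzlewicz, P. (2015). Multiple-change-point detection for high dimensional time series via sparsified binary segmentation. *J. R. Stat. Soc. B* 77.

Davis, R. A., Lee, T. C. M. and Rodriguez-Yam, G. A. (2006). Structural break estimation for nonstationary time series models. *J. Amer. Statist. Assoc.* 101.

Diebold, F. X. and Inoue, A. (2001). Long memory and regime switching. *J. Econometrics* 105.

Dümbgen, L. and Spokoiny, V. G. (2001). Multiscale testing of qualitative hypotheses. *Ann. Statist.* 29.

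Fryzlewicz, P. (2024). Narrowest significance pursuit: inference for multiple change-points in linear models. *J. Amer. Statist. Assoc.* 119.

Grenander, U. and Szegő, G. (1958). *Toeplitz Forms and Their Applications.* University of California Press.

Hore, R. and Ramdas, A. (2026). Distribution-free inference on the number of changepoints. arXiv:2609.08234.

Jones, P. W. (1990). Rectifiable sets and the traveling salesman problem. *Invent. Math.* 102.

Juditsky, A. and Nemirovski, A. (2009). Nonparametric denoising of signals with unknown local structure, I: Oracle inequalities. *Appl. Comput. Harmon. Anal.* 27.

Khaleghi, A. and Ryabko, D. (2016). Nonparametric multiple change point estimation in highly dependent time series. *Theoret. Comput. Sci.* 620.

Lavielle, M. and Ludeña, C. (2000). The multiple change-points problem for the spectral distribution. *Bernoulli* 6.

Luo, X., Xu, C., Xu, H., Madrid Padilla, C. M. and Wang, D. (2026). Optimal detection of general moment changes: simultaneous mean and covariance change detection and beyond. arXiv:2609.36594.

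Mikosch, T. and Stărică, C. (2004). Nonstationarities in financial time series, the long-range dependence, and the IGARCH effects. *Rev. Econ. Stat.* 86.

Mosaferi, S., Safikhani, A. and Bai, P. (2025). Optimal change point detection and inference in the spectral density of general time series models. arXiv:2503.23211.

Ng, W. L., Tang, X., Cheung, M. L., Gao, J., Yau, C. Y. and Dette, H. (2026). Inference for multiple change-points in piecewise locally stationary time series. arXiv:2601.07400.

Pötscher, B. M. and Preinerstorfer, D. (2018). Controlling the size of autocorrelation robust tests. *J. Econometrics* 207.

Preuß, P., Puchstein, R. and Dette, H. (2015). Detection of multiple structural breaks in multivariate time series. *J. Amer. Statist. Assoc.* 110. arXiv:1309.1309.

Ryabko, D. (2019). *Asymptotic Nonparametric Statistical Analysis of Stationary Time Series.* Springer. arXiv:1904.00173.

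Sen, K., Preuß, P. and Dette, H. (2013). Measuring stationarity in long-memory processes. arXiv:1303.3482.
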